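# Cover times of large critical Galton–Watson trees and a conjecture of Aldous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simple random walk on a critical Galton–Watson tree conditioned to have $n$ vertices. In 1991, D. Aldous conjectured that, on the uniform labelled tree, the mean time needed to visit every vertex and come back to the root is equivalent to $6\sqrt{2\pi}\,n^{3/2}$. We prove that it is equivalent to $4\sqrt{2\pi}\,n^{3/2}$, and we also find an equivalent of the mean cover time itself. More generally, when the offspring law is attracted to a stable law of index $\alpha\in(1,2]$, we show that both times, once renormalized, converge in law and with all their moments. The means of the limits are expressed through one solution of the equation $xu''=u^\alpha-1$.

**MSC2020:** 60J80, 60K37, 60J55, 05C81.

**Keywords:** cover times, Galton–Watson trees, local times, return times, stable trees, scaling limits.

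## 1 Introduction

### 1.1 Random walk on a critical Galton–Watson tree

Let $\mathbf t$ be a finite tree rooted at $e$, with $\#\mathbf t$ vertices and height $H(\mathbf t)$. We write $x^*$ for the parent of a vertex $x\neq e$, and $\mathbf t_x$ for the tree made of $x$ and its descendants. Under $P^{\mathbf t}$, let $(X_j)_{j\ge0}$ be the simple random walk on $\mathbf t$ started from $e$. For $A\subset\mathbf t$, define
$$C(A):=\min\{j\ge 0;\ A\subset\{X_0,\dots,X_j\}\},\qquad C^+(A):=\min\{j\ge C(A);\ X_j=e\}.$$
Thus $C(\mathbf t)$ is the *cover time* of $\mathbf t$, and $C^+(\mathbf t)$ is its *cover-and-return time*.

Let $\mathbb T$ be a Galton–Watson tree with offspring law $\mu$, and let $\mathbb T_n$ be this tree conditioned to have $n$ vertices. The annealed probability $\mathbb P$, with expectation $\mathbb E$, averages over the tree and the walk. We study
$$C_n:=C(\mathbb T_n)\qquad\text{and}\qquad C_n^+:=C^+(\mathbb T_n).$$
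When $\mu$ is the Poisson law with mean 1, $\mathbb T_n$ is the uniform labelled tree on $n$ vertices with a uniform root.

D. Aldous [2] found the first order of the cover time of regular trees. For the binary tree, tightness was later proved by M. Bramson and O. Zeitouni [8], and the limit law was obtained in [9] and [12]. On a general graph, the mean cover time is known up to universal constants, by the work of J. Ding, J. Lee and Y. Peres [13].

For the uniform labelled tree, Aldous [2] was led by a heuristic argument to conjecture that
$$\mathbb E[C_n^+]\sim 6\sqrt{2\pi}\,n^{3/2}.\tag{1}$$
The closest result we know of is due to G. Andriopoulos, D. Croydon, V. Margarint and L. Ménard [4]. For critical offspring laws with finite variance, they proved that the renormalized cover time converges in law to the cover time of the Brownian motion on the continuum random tree. They also partially confirmed (1), leaving the value of the constant open. Their proof uses the recursive self-similarity of the Brownian tree.

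### 1.2 Main results

**Assumption 1.** The law $\mu$ has mean 1, $\mu(0)>0$, and the greatest common divisor of its support is 1.

Our first result settles Aldous' problem. It shows that the constant in (1) has to be corrected.

**Theorem 1.1.** *Suppose that Assumption 1 holds and that $\mu$ has a finite variance $\sigma^2$. Then*
$$\lim_{n\to\infty}\frac{\mathbb E[C_n^+]}{n^{3/2}}=\frac{4\sqrt{2\pi}}{\sigma}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\mathbb E[C_n]}{n^{3/2}}=\frac{2\sqrt{2\pi}}{\sigma}\int_0^\infty\frac{(u(x)-1)^3}{x\,u'(x)^2}\,dx,$$
*where $u$ is the unique positive solution on $(0,\infty)$ of $xu''=u^2-1$ such that $xu(x)\to2$ as $x\to0$ and $u(x)\to1$ as $x\to\infty$.*

**Remark 1** (On the constant). The mean height of $\mathbb T_n$ is equivalent to $\sqrt{2\pi n}/\sigma$, and the mean commute time between two vertices at distance $d$ is $2(n-1)d$. So covering the tree and returning takes on average twice as long as a round trip to a deepest vertex, whereas (1) predicts three times as long. In the proof, this factor appears as the only $c>0$ for which $c/x$ solves $xu''=u^2$.

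Our method does not need a finite variance. Let $f$ be the generating function of $\mu$, and set $\Psi(v):=f(1-v)-1+v$ for $v\in[0,1]$.

**Assumption 2.** The function $\Psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.

This means that $\mu$ is in the domain of attraction of a stable law of index $\alpha$. Choose $(a_n)$ such that $n\Psi(1/a_n)\to1$, and put
$$b_n:=\frac n{a_n},\qquad \gamma:=1-\frac1\alpha,\qquad\beta:=\frac1{\alpha-1},\qquad\kappa:=\big(\beta(\beta+1)\big)^{\beta}.$$
The sequences $(a_n)$ and $(b_n)$ are regularly varying with indices $1/\alpha$ and $\gamma$. When $\sigma^2<\infty$, we have $\alpha=2$ and we may take $b_n=\sqrt{2n}/\sigma$.

Write $b_n^{-1}\mathbb T_n$ for $\mathbb T_n$ endowed with the graph distance divided by $b_n$ and with the uniform probability. By D. Aldous [3] and T. Duquesne [14], it converges in law, for the rooted Gromov–Hausdorff–Prokhorov topology, to the $\alpha$-stable tree. The latter is a compact real tree, not reduced to a point, carrying a probability measure of full support.

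On any such measured tree $\mathcal T$, rooted at $o$, let $\mathcal X$ be the Brownian motion started from $o$ (see [5]). We normalize it so that the mean commute time between two points equals their distance, and we define
$$\mathcal C:=\inf\{t\ge0;\ \mathcal X([0,t])=\mathcal T\},\qquad\mathcal C^+:=\inf\{t\ge\mathcal C;\ \mathcal X_t=o\}.$$
We write $(\mathcal C_\alpha,\mathcal C_\alpha^+)$ for this pair on the $\alpha$-stable tree, under the annealed law.

**Theorem 1.2.** *Suppose that Assumptions 1 and 2 hold. Then, in law under $\mathbb P$,*
$$\frac1{2nb_n}\big(C_n,C_n^+\big)\underset{n\to\infty}{\longrightarrow}\big(\mathcal C_\alpha,\mathcal C_\alpha^+\big).$$
*All the moments of the limit are finite, and all the moments converge.*

When the variance is finite, the convergence in law of the cover time is the result of [4]. Our proof is independent of theirs.

Our last result identifies the means.

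**Theorem 1.3.** *Let $\alpha\in(1,2]$. There is a unique positive function $u\in C^2((0,\infty))$ such that*
$$xu''=u^\alpha-1,\qquad\lim_{x\to0}x^\beta u(x)=\kappa,\qquad\lim_{x\to\infty}u(x)=1.\tag{2}$$
*Moreover,*
$$\mathbb E[\mathcal C_\alpha^+]=\frac{\Gamma(\gamma)}{\Gamma(2\gamma)}\int_0^\infty\big(1-u-(\alpha-1)xu'\big)\,dx,$$
$$\mathbb E[\mathcal C_\alpha]=\frac{\Gamma(\gamma)}{\Gamma(2\gamma)}\int_0^\infty\frac{(u-1)\big(u^\alpha-1-\alpha(u-1)\big)}{x\,(u')^2}\,dx.$$

**Remark 2** (On the method). We follow the principle used by A. Kagan [16], after E. Aïdékon and L. de Raphélis [1], for biased walks on supercritical trees. Time is measured by the local time of the root. With this clock, the tree marked by its local times has the branching property under the annealed law, and real time is recovered afterwards through the return times.

Here we read this branching structure from the leaves to the root. The resulting recursion for the local time at covering goes back to [2], and we use its Gaussian form, which is a discrete Ray–Knight theorem. The passage from a nonlinear recursion to a differential equation is in the spirit of S. Lalley and Y. Shao [18].

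### 1.3 Deterministic trees

The convergence of the walk itself is known [5, 10, 11]. It does not imply Theorem 1.2, because the cover time is not a continuous function of the path. We deal with this difficulty for deterministic trees.

For $x\in\mathbf t$, let $h(x):=H(\mathbf t_x)$. For integers $k\ge0$ and $K\ge1$, define
$$N_k(\mathbf t):=\#\{x\in\mathbf t;\ h(x)=k\},\qquad D_K(\mathbf t):=\sum_{k=0}^{K-1}\Big(\frac{\log(1+N_k(\mathbf t))}{k+1}\Big)^{1/2},$$
and let $D(\mathbf t):=\sup_KD_K(\mathbf t)$. The sequence $(N_k(\mathbf t))_k$ is non-increasing, since a vertex with $h=k+1$ has a child with $h=k$.

Consider trees $\mathbf t_n$ with $n$ vertices, where $n$ runs over an infinite set of integers, and any numbers $b_n\to\infty$. We assume:

- **(H1)** $b_n^{-1}\mathbf t_n$ converges, for the rooted Gromov–Hausdorff–Prokhorov topology, to a compact real tree $\mathcal T$ which is not a point and whose measure has full support;
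- **(H2)** $\lim_{\varepsilon\to0}\limsup_{n\to\infty}b_n^{-1/2}D_{\lceil\varepsilon b_n\rceil}(\mathbf t_n)=0$.

**Proposition 1.4.** *Under (H1) and (H2), the times $\mathcal C$ and $\mathcal C^+$ of $\mathcal T$ are almost surely finite, and $(C(\mathbf t_n),C^+(\mathbf t_n))/(2nb_n)$ converges in law to $(\mathcal C,\mathcal C^+)$.*

## 2 Proofs of the main results

We first describe the local time of the root at the cover time, on a fixed tree and then under the annealed law. We then prove the three theorems. Proposition 1.4 is proved in Section 3.

The letters $c$ and $c_p$ denote positive constants which may change from line to line. We use freely the standard properties of regularly varying functions [7].

### 2.1 Preliminary results

Let $(\mathbf e_i)$ be i.i.d. exponential variables with mean 1, independent of the walk. Define the local times
$$L_x(j):=\frac1{\deg x}\sum_{i<j}\mathbf e_i\mathbf 1_{\{X_i=x\}}.$$
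These are the occupation times, up to its $j$-th jump, of the continuous-time walk which crosses each adjacent edge at rate 1.

Two classical identities will be needed. Let $\tau\le\tau'$ be integrable stopping times of the walk with $X_\tau=X_{\tau'}=z$. An excursion from $z$ has mean length $2(\#\mathbf t-1)/\deg z$, so Wald's identity gives
$$E^{\mathbf t}[\tau'-\tau]=2(\#\mathbf t-1)\,E^{\mathbf t}\big[L_z(\tau')-L_z(\tau)\big].\tag{3}$$
Also,
$$\text{the mean time to go from }x\text{ to }x^*\text{ is }2\#\mathbf t_x-1.\tag{4}$$

**The branching structure of local times**

Let $\mathbf s$ be a subtree of $\mathbf t$ containing $e$. For $x,y\in\mathbf s$ with $y\ne e$, set
$$\Lambda_x^{\mathbf s}:=L_x\big(C(\mathbf s_x)\big),\qquad\tilde\Lambda_y^{\mathbf s}:=L_{y^*}\big(C(\mathbf s_y)\big),\qquad\Lambda(\mathbf s):=\Lambda_e^{\mathbf s}.$$
For a tree with one vertex, $\Lambda=0$. By (3),
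$$E^{\mathbf t}[C^+(\mathbf t)]=2(\#\mathbf t-1)\,E^{\mathbf t}[\Lambda(\mathbf t)].\tag{5}$$

Throughout, $B$ is a complex Brownian motion with $B_0=0$ and $E|B_t|^2=t$. The variables $G$ and $G_y$ are independent copies of $B_1$, independent of everything else. We agree that $\max\varnothing=0$.

**Lemma 2.1.** *The walk can be built together with i.i.d. random maps $(\Phi_y)_{y\ne e}$ such that $\Phi_y(a)$ is distributed as $|\sqrt a+G|^2$ for every $a\ge0$ and, almost surely, for every $\mathbf s$,*
$$\tilde\Lambda_y^{\mathbf s}=\Phi_y(\Lambda_y^{\mathbf s}),\qquad\Lambda_x^{\mathbf s}=\max_{y\in\mathbf s;\ y^*=x}\tilde\Lambda_y^{\mathbf s}.\tag{6}$$
*If $x$ is not a leaf of $\mathbf s$, the last vertex of $\mathbf s_x$ to be discovered belongs to $\mathbf s_y$, where $y$ is the unique child achieving this maximum.*

*Proof.* Attach independent Poisson processes of rate 1 to the oriented edges. The continuous-time walk jumps from $x$ to $y$ when its local time at $x$ reaches a point of the process of $(x,y)$.

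Let $\Phi_y(a)$ be the $(J+1)$-th point of the process of $(y^*,y)$, where $J$ is the number of points of the process of $(y,y^*)$ in $[0,a]$. Its Laplace transform at $\lambda$ is $(1+\lambda)^{-1}e^{-a\lambda/(1+\lambda)}$, which is also that of $|\sqrt a+G|^2$.

When the covering of $\mathbf s_y$ is completed, the walk is in $\mathbf t_y$. It has therefore jumped once more from $y^*$ to $y$ than from $y$ to $y^*$, and it has not been at $y^*$ since the last of these jumps. This is the first identity in (6).

The second identity and the last claim hold because $L_x$ is non-decreasing and $C(\mathbf s_x)=\max_yC(\mathbf s_y)$ when $x$ is not a leaf. Finally, by induction, $\Lambda_y^{\mathbf s}$ depends only on the maps attached to the strict descendants of $y$. So the variables in the maximum are independent and have no atom, and there is no tie. ∎

Take for $\mathbf s$ the path from $e$ to a vertex $v$, and let $v^{(j)}$ be the ancestor of $v$ at distance $j$ from it. Lemma 2.1 and rotation invariance give
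$$\big(L_{v^{(j)}}(C(\{v\}))\big)_j\overset{\text{law}}{=}\big(|B_j|^2\big)_j.\tag{7}$$
In particular, the $j$-th of these variables is exponential with mean $j$.

**Trimming the tree**

Let $\mathbf t^K:=\{e\}\cup\{x\in\mathbf t;\ h(x)\ge K\}$. Part (i) of the next lemma is an entropy bound of the type found by M. Barlow, J. Ding, A. Nachmias and Y. Peres [6]. Part (ii) is the source of the continuity of cover times.

**Lemma 2.2.** *For every finite tree $\mathbf t$, every $p\ge1$ and every $K\ge1$:*

(i) $E^{\mathbf t}[\Lambda(\mathbf t)^p]\le c_pD(\mathbf t)^{2p}$ *and* $E^{\mathbf t}[C^+(\mathbf t)^p]\le c_p\big(\#\mathbf t\,D(\mathbf t)^2\big)^p$;

(ii) $E^{\mathbf t}\big[\Lambda(\mathbf t)-\Lambda(\mathbf t^K)\big]\le c\,D_K(\mathbf t)^{1/2}D(\mathbf t)^{3/2}$.

*Proof.* For each subtree $\mathbf s$ containing $e$, define from the leaves to the root
$$\rho_x^{\mathbf s}:=\max_{y\in\mathbf s;\ y^*=x}|\rho_y^{\mathbf s}+G_y|.$$
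By Lemma 2.1, for each fixed $\mathbf s$, the variable $(\rho_x^{\mathbf s})^2$ has the law of $\Lambda_x^{\mathbf s}$, and $|\rho_y^{\mathbf s}+G_y|^2$ has the law of $\tilde\Lambda_y^{\mathbf s}$.

This recursion is 1-Lipschitz for the supremum norm. Hence, for $\mathbf s\subset\mathbf s'$, an induction from the leaves of $\mathbf s$ gives
$$|\rho_e^{\mathbf s'}-\rho_e^{\mathbf s}|\le\max\big\{|\rho_y^{\mathbf s'}+G_y|;\ y\in\mathbf s'\setminus\mathbf s,\ y^*\in\mathbf s\big\}.\tag{8}$$

Let $k_j:=2^j-1$. When $k_j<K$, let $M_j$ be the right-hand side of (8) for $\mathbf s'=\mathbf t^{k_j}$ and $\mathbf s=\mathbf t^{k_{j+1}\wedge K}$.

For $y$ as in (8), $\tilde\Lambda_y^{\mathbf s'}$ is the maximum of $L_{y^*}(C(\{z\}))$ over the leaves $z$ of $\mathbf s'_y$. Such a leaf satisfies $h(z)=k_j$ and is at distance at most $2^j$ from $y^*$. The trees $\mathbf s_y'$ are disjoint, so (7) yields
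$$P(M_j^2>a)\le N_{k_j}e^{-a/2^j}.$$
Consequently $\|M_j\|_p\le c_p\big(2^j\log(1+N_{k_j})\big)^{1/2}$. Since $(N_k)$ is non-increasing, summing over $j$ gives
$$\big\|\rho_e^{\mathbf t}-\rho_e^{\mathbf t^K}\big\|_p\le c_pD_K(\mathbf t).\tag{9}$$

Taking $K>H(\mathbf t)$ proves the first bound in (i). By (5), $m:=E^{\mathbf t}[C^+(\mathbf t)]$ is then at most $c\,\#\mathbf t\,D(\mathbf t)^2$. From any vertex, the mean time to reach $e$ is at most $m$, so the mean time to reach $e$, cover $\mathbf t$ and return to $e$ is at most $2m$. The Markov property gives $P^{\mathbf t}(C^+(\mathbf t)>j\lceil4m\rceil)\le2^{-j}$, and the second bound follows.

For (ii), let $\Delta:=\Lambda(\mathbf t)^{1/2}-\Lambda(\mathbf t^K)^{1/2}$, both terms being computed with the same walk. Then $\Delta\ge0$. Its mean depends only on the two marginal laws, so $E^{\mathbf t}[\Delta]\le cD_K(\mathbf t)$ by (9). Moreover,
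$$\Lambda(\mathbf t)-\Lambda(\mathbf t^K)\le2\Delta\,\Lambda(\mathbf t)^{1/2}\le2\Delta^{1/2}\Lambda(\mathbf t)^{3/4}.$$
The Cauchy–Schwarz inequality and (i) conclude the proof. ∎

**Estimates on the Galton–Watson tree**

Assumptions 1 and 2 are in force for the rest of Section 2. Let $S$ be the random walk started from 0 with step law $\mu(\cdot+1)$.

**Fact 2.3.**

(i) (Local limit theorem and cycle lemma, see [17].) *We have $\sup_{n,j}a_n\mathbb P(S_n=j)<\infty$ and*
$$\mathbb P(\#\mathbb T=n)=\frac1n\mathbb P(S_n=-1)\sim\frac1{\alpha\Gamma(\gamma)\,na_n}.$$
*Consequently $a_n\mathbb E[1-e^{-\theta\#\mathbb T/n}]\to\theta^{1/\alpha}$ for every $\theta\ge0$.*

(ii) (R. Slack [19].) *The sequence $\mathbb P(H(\mathbb T)\ge k)$ is regularly varying with index $-\beta$, and $a_n\mathbb P(H(\mathbb T)\ge b_n)\to(\alpha-1)^{-\beta}$.*

(iii) (I. Kortchemski [17].) *The sequence $H(\mathbb T_n)/b_n$ is bounded in $L^p$ for every $p<\infty$.*

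(iv) (Cycle lemma, see S. Janson [15].) *If $\mathbf s$ is a tree with $m<n$ vertices, the mean number of $x\in\mathbb T_n$ such that $(\mathbb T_n)_x=\mathbf s$ is*
$$n\,\mathbb P(\mathbb T=\mathbf s)\,\frac{\mathbb P(S_{n-m}=0)}{\mathbb P(S_n=-1)}.$$

**Lemma 2.4.** *For all $p\ge1$, $K\geq 1$ and $n$,*
$$\|D_K(\mathbb T_n)\|_p\le c_p\,b_n^{1/2}\int_0^{K/b_n}\Big(\frac{\log(2+1/t)}{t}\Big)^{1/2}dt\qquad\text{and}\qquad\|D(\mathbb T_n)\|_p\le c_p\,b_n^{1/2}.$$

*Proof.* The subtrees rooted at the vertices with $h=k$ are disjoint, so at most one of them has more than $n/2$ vertices. By Fact 2.3 (i) and (iv),
$$\mathbb E[N_k(\mathbb T_n)]\le1+cn\,\mathbb P(H(\mathbb T)=k).$$
The branching property gives $\mathbb P(H(\mathbb T)=k)=\Psi(\mathbb P(H(\mathbb T)\ge k))$. By Fact 2.3 (ii), this sequence is regularly varying with index $-\alpha\beta$, and it is of order $1/n$ at $k=\lceil b_n\rceil$. Potter's bounds yield
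$$\mathbb E[N_k(\mathbb T_n)]\le c\Big(2+\frac{b_n}{k+1}\Big)^{\alpha\beta+1},\qquad k\ge0.$$
By Markov's inequality, $\|\log(1+N_k(\mathbb T_n))\|_p\le c_p\log(2+b_n/(k+1))$. Summing over $k<K$ gives the first bound.

For the second one, take $K=\lceil b_n\rceil$ and note that
$$D\le D_K+2\big((H+1)\log(1+N_K)\big)^{1/2}.$$
We conclude with the Cauchy–Schwarz inequality and Fact 2.3 (iii). ∎

Lemmas 2.2 and 2.4 imply that, for every $p\ge1$,
$$\mathbb E[\Lambda(\mathbb T_n)^p]\le c_p\,b_n^p\qquad\text{and}\qquad\mathbb E[(C_n^+)^p]\le c_p(nb_n)^p.\tag{10}$$

**The annealed equation**

We now work with the unconditioned tree. Write $\Lambda:=\Lambda(\mathbb T)$ and $\tilde\Lambda:=|\sqrt\Lambda+G|^2$. For $\theta\ge0$, put $s:=e^{-\theta/n}$ and
$$F_n(\ell):=\mathbb E\big[s^{\#\mathbb T};\ \Lambda\le\ell\big],\qquad\tilde F_n(\ell):=\mathbb E\big[s^{\#\mathbb T};\ \tilde\Lambda\le\ell\big].$$
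By Lemma 2.1, given the number of children of the root, the pairs $(\#\mathbb T_y,\tilde\Lambda_y^{\mathbb T})$ attached to these children are independent copies of $(\#\mathbb T,\tilde\Lambda)$. Therefore
$$F_n=s\,f(\tilde F_n).\tag{11}$$
For $x>0$, define
$$u_{n,\theta}(x):=a_n\big(1-F_n(xb_n)\big),\qquad\tilde u_{n,\theta}(x):=a_n\big(1-\tilde F_n(xb_n)\big).$$

**Lemma 2.5.** *Problem (2) has a unique positive solution $u$. It is smooth and convex, with $u>1$ and $u'<0$. For every $\theta\ge0$, both $u_{n,\theta}$ and $\tilde u_{n,\theta}$ converge, locally uniformly on $(0,\infty)$, to*
$$u_\theta(x):=\begin{cases}\kappa x^{-\beta}&\text{if }\theta=0,\\ \theta^{1/\alpha}u(\theta^\gamma x)&\text{if }\theta>0.\end{cases}$$

*Proof.* The proof has four steps.

*First step: a priori bounds.* Applying (7) to a deepest vertex, we get $\mathbb P(\Lambda>\ell)\ge e^{-1}\mathbb P(H(\mathbb T)\ge\ell)$.

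In the other direction, fix $p>\beta$ and let $m:=\lfloor x^{1/\gamma}n\rfloor$. Then $b_m\sim xb_n$ and $a_n/a_m\to x^{-\beta}$. By Fact 2.3 (i), (10) and Karamata's theorem,
$$\mathbb P(\Lambda>xb_n)\le\mathbb P(\#\mathbb T>m)+\frac{\mathbb E[\Lambda^p;\ \#\mathbb T\le m]}{(xb_n)^p}\le\frac c{a_m}\Big(1+\frac{b_m^p}{(xb_n)^p}\Big).$$
Together with Fact 2.3 (ii), this gives, for all $x>0$,
$$c^{-1}x^{-\beta}\le\liminf_nu_{n,0}(x)\le\limsup_nu_{n,0}(x)\le c\,x^{-\beta}.\tag{12}$$
Let $r_n:=a_n\mathbb E[1-s^{\#\mathbb T}]$, which tends to $\theta^{1/\alpha}$. By definition,
$$\max(u_{n,0},r_n)\le u_{n,\theta}\le u_{n,0}+r_n.\tag{13}$$
The functions $u_{n,\theta}$ are non-increasing. By Helly's theorem, any subsequence has a further subsequence which converges pointwise to a function $v$. This function is finite and positive, and $v(\infty)=\theta^{1/\alpha}$. We work along such a subsequence and identify $v$.

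*Second step: the differential equation.* By (11) and the convexity of $f$, we have $1-F_n\ge(1-\mu(0))(1-\tilde F_n)$. So $\tilde u_{n,\theta}$ is bounded on compact subsets of $(0,\infty)$, uniformly in $n$.

Equation (11) also reads $\tilde F_n-F_n=(1-s)\tilde F_n-s\Psi(1-\tilde F_n)$. Hence, locally uniformly in $x$,
$$n\big(\tilde F_n-F_n\big)(xb_n)=\theta-\tilde u_{n,\theta}(x)^\alpha+o(1).\tag{14}$$
In particular $\tilde u_{n,\theta}-u_{n,\theta}=O(1/b_n)$ on compact sets.

Let $\varphi\in C_c^\infty((0,\infty))$. We compute in two ways the limit of
$$\Pi_n:=n\,\mathbb E\Big[s^{\#\mathbb T}\big(\varphi(\tilde\Lambda/b_n)-\varphi(\Lambda/b_n)\big)\Big].$$
First, an integration by parts and (14) give
$$\Pi_n=-\int\varphi'(x)\,n\big(\tilde F_n-F_n\big)(xb_n)\,dx\longrightarrow\int\varphi'\,(v^\alpha-\theta)\,dx.$$

Second, $z\mapsto\varphi(|z|^2)$ is smooth with compact support in $\mathbb C$, and the generator of $B$ is one quarter of the Laplacian. Therefore, uniformly in $x\ge0$,
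$$E\big[\varphi(|\sqrt x+B_{1/b_n}|^2)\big]-\varphi(x)=b_n^{-1}(x\varphi')'(x)+O(b_n^{-2}).$$
For $x\le x_0:=\frac14\min\operatorname{supp}\varphi$, the error is in fact $O(e^{-cb_n})$. It follows that
$$\Pi_n=\int(x\varphi')''\,u_{n,\theta}\,dx+O\big(nb_n^{-2}\,\mathbb P(\Lambda>x_0b_n)\big)+O(ne^{-cb_n}).$$
The first error term is $O(1/b_n)$ by (12), and the second one tends to 0.

Comparing the two limits, we see that the distribution $xv''-v^\alpha+\theta$ has derivative zero, so it is a constant. In particular, the monotone function $v$ is smooth. The constant is the limit of $xv''(x)$ at infinity, and it must vanish because $v$ is bounded there. Thus
$$xv''=v^\alpha-\theta.\tag{15}$$

*Third step: the case $\theta=0$.* Put $y(t):=e^{\beta t}v(e^t)$ for $t\in\mathbb R$. By (12) and (15), $y$ is bounded away from $0$ and $\infty$, and
$$y''-(2\beta+1)y'=y\big(y^{\alpha-1}-\beta(\beta+1)\big).$$
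Consider a maximum point of $y(t)-\varepsilon\sqrt{1+t^2}$ and let $\varepsilon\to0$. Along these points, $y\to\sup y$, $y'\to0$ and $\limsup y''\le0$. Hence $(\sup y)^{\alpha-1}\le\beta(\beta+1)$.

The same argument with minima gives $(\inf y)^{\alpha-1}\ge\beta(\beta+1)$. So $y\equiv\kappa$, that is $v=u_0$.

*Fourth step: the case $\theta>0$.* By (13) and the third step, $x^\beta v(x)\to\kappa$ as $x\to0$. Since $\beta\gamma=1/\alpha$, the function $x\mapsto\theta^{-1/\alpha}v(\theta^{-\gamma}x)$ solves (2). This proves existence.

Let $v_1$ and $v_2$ be two positive solutions of (2). Their ratio tends to 1 at both ends of $(0,\infty)$. If $v_1/v_2$ exceeded 1 somewhere, it would have a maximum point, at which $v_1>v_2$ and $v_1''/v_1\le v_2''/v_2$. This is impossible, since $xv_i''/v_i=v_i^{\alpha-1}-1/v_i$ is a strictly increasing function of $v_i$. By symmetry, $v_1=v_2$.

The limit is thus identified. The convergence is locally uniform because the functions are monotone and the limit is continuous.

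Finally, $u$ is non-increasing and at least 1, hence convex by (2). If $u'$ vanished at some point, then $u$ would equal 1 from this point on, and hence everywhere by the Cauchy–Lipschitz theorem. So $u'<0$ and $u>1$. ∎

From now on, $\theta=1$ and $s=e^{-1/n}$. Introduce the finite measures
$$\nu_n(dx):=b_n^{-1}\,\mathbb E\big[\#\mathbb T\,s^{\#\mathbb T};\ \Lambda/b_n\in dx\big]$$
and the function
$$w:=\partial_\theta u_\theta\big|_{\theta=1}=\frac{u+(\alpha-1)xu'}{\alpha}.$$
Differentiating (15) with respect to $\theta$, we get
$$xw''=\alpha u^{\alpha-1}w-1.\tag{16}$$

**Lemma 2.6.** *The function $w$ is non-decreasing, with $w(0+)=0$ and $w(\infty)=1/\alpha$. The measures $\nu_n$ converge weakly on $[0,\infty)$ to $w'(x)\,dx$, and*
$$\int x\,\nu_n(dx)\longrightarrow\int_0^\infty\Big(\frac1\alpha-w\Big)dx<\infty.$$

*Proof.* The functions $\theta\mapsto u_{n,\theta}(x)$ are concave and converge to a function which is differentiable at 1. So their derivatives at 1 converge, that is $\nu_n([0,x])\to w(x)$ for every $x>0$. The same argument applied to $r_n$ shows that the total mass of $\nu_n$ tends to $1/\alpha$.

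By Fact 2.3 (i) and (10),
$$\int x^2\,\nu_n(dx)\le c\,b_n^{-3}\sum_{m\ge1}\frac{b_m^2}{a_m}e^{-m/n}=O(1).$$
This gives tightness and the convergence of the first moments.

It remains to exclude an atom at 0. By (2), $u^{\alpha-1}\sim\beta(\beta+1)/x$ near 0. If $w(0+)$ were positive, (16) would give $w''\ge c/x^2$ near 0, and then $w'(0+)=-\infty$. This contradicts the monotonicity of $w$. ∎

### 2.2 Proofs of Theorem 1.1 to Theorem 1.3

We start with the scaling limit, which guarantees that the renormalized means converge. We then identify their limits by means of the unconditioned tree.

*Proof of Theorem 1.2.* Let $\Delta_{n,j}:=b_n^{-1/2}D_{\lceil b_n/j\rceil}(\mathbb T_n)$. By Lemma 2.4, the sequence $\big(b_n^{-1}\mathbb T_n,(\Delta_{n,j})_{j\ge1}\big)$ is tight. From any subsequence, extract a further one which converges in law. By Skorokhod's representation theorem, we may assume that it converges almost surely to some $(\mathcal T,(\Delta_j)_j)$, where $\mathcal T$ is the $\alpha$-stable tree.

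The sequence $(\Delta_j)$ is non-increasing, and $\mathbb E[\Delta_j]\to0$ by Fatou's lemma and Lemma 2.4. So (H1) and (H2) hold almost surely along this subsequence. Proposition 1.4 and dominated convergence give the annealed convergence in law, and the limit does not depend on the subsequence.

The claims on the moments follow from (10), since $C_n\le C_n^+$. ∎

*Proof of Theorem 1.3.* Fix a law $\mu$ satisfying Assumptions 1 and 2 with index $\alpha$. The existence and uniqueness of $u$ are part of Lemma 2.5.

By Theorem 1.2 and Fact 2.3 (i), as $m\to\infty$,
$$\mathbb P(\#\mathbb T=m)\,\mathbb E[C_m^+]=\Big(\frac{2\,\mathbb E[\mathcal C_\alpha^+]}{\alpha\Gamma(\gamma)}+o(1)\Big)\frac{b_m}{a_m}.$$
The sequence $(b_m/a_m)$ is regularly varying with index $2\gamma-1>-1$. Hence
$$\sum_{m\ge1}\frac{b_m}{a_m}e^{-m/n}\sim\Gamma(2\gamma)\frac{nb_n}{a_n}=\Gamma(2\gamma)\,b_n^2.$$
We obtain the first formula below, and the second one is proved in the same way:
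$$\mathbb E[\mathcal C_\alpha^+]=\frac{\alpha\Gamma(\gamma)}{\Gamma(2\gamma)}\lim_n\frac{\mathbb E[C^+(\mathbb T)s^{\#\mathbb T}]}{2b_n^2},\qquad\mathbb E[\mathcal C_\alpha]=\frac{\alpha\Gamma(\gamma)}{\Gamma(2\gamma)}\lim_n\frac{\mathbb E[C(\mathbb T)s^{\#\mathbb T}]}{2b_n^2}.\tag{17}$$

**The cover-and-return time**

By (5),
$$\frac{\mathbb E[C^+(\mathbb T)s^{\#\mathbb T}]}{2b_n^2}=\int x\,\nu_n(dx)-b_n^{-2}\,\mathbb E[\Lambda s^{\#\mathbb T}].$$
For every $M\ge1$, the subtracted term is at most $b_n^{-2}\mathbb E[\Lambda;\#\mathbb T\le M]+M^{-1}\int x\,\nu_n(dx)$, so it tends to 0. By Lemma 2.6,
$$\frac{\mathbb E[C^+(\mathbb T)s^{\#\mathbb T}]}{2b_n^2}\longrightarrow\int_0^\infty\Big(\frac1\alpha-w\Big)dx.\tag{18}$$
Together with (17), this is the formula for $\mathbb E[\mathcal C_\alpha^+]$.

**The way back from the last vertex**

Let $V$ be the last vertex of $\mathbb T$ to be discovered, $|V|$ its generation, and $V_j$ its ancestor in generation $j$. By (4) and the strong Markov property,
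$$\mathbb E\big[(C^+(\mathbb T)-C(\mathbb T))s^{\#\mathbb T}\big]=\sum_{j\ge1}\mathbb E\big[(2\#\mathbb T_{V_j}-1)s^{\#\mathbb T};\ |V|\ge j\big].\tag{19}$$
Put $q_n:=sf'(\tilde F_n)$ and, for measurable $g\ge0$,
$$Q_ng(a):=E\big[(q_ng)(|\sqrt a+G|^2)\big].$$
We claim that, for all $j\ge0$,
$$\mathbb E\big[(2\#\mathbb T_{V_j}-1)s^{\#\mathbb T}g(\Lambda);\ |V|\ge j\big]=\mathbb E\big[(2\#\mathbb T-1)s^{\#\mathbb T}Q_n^jg(\Lambda)\big].\tag{20}$$

This is clear for $j=0$. For the induction, suppose that the root has $k\geq1$ children. By Lemma 2.1, $V$ is the last discovered vertex of $\mathbb T_y$, where $y$ is the child with the largest $\tilde\Lambda_y^{\mathbb T}$, and $\Lambda=\tilde\Lambda_y^{\mathbb T}$. There are $k$ choices for $y$. Given that $\tilde\Lambda_y^{\mathbb T}=\ell$, the root and the other $k-1$ subtrees contribute the weight $s\tilde F_n(\ell)^{k-1}$. Summing over $k$ gives the factor
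$$\sum_{k\ge1}k\mu(k)\,s\,\tilde F_n(\ell)^{k-1}=q_n(\ell).$$
We then average over the map $\Phi_y$, which is independent of $\mathbb T_y$ and of the maps below $y$. This shows that the left-hand side of (20) for $(j+1,g)$ equals the left-hand side for $(j,Q_ng)$, and (20) follows.

The process $|\sqrt a+B|^2$ is Markov. By Brownian scaling, the function $\chi_n(x):=b_n^{-1}\sum_{j\ge1}Q_n^j1(xb_n)$ can be written
$$\chi_n(x)=\int_0^\infty E\Big[\prod_{i=1}^{\lceil tb_n\rceil}q_n\big(b_n|\sqrt x+B_{i/b_n}|^2\big)\Big]dt.$$
By (19) and (20),
$$\frac{\mathbb E[(C^+(\mathbb T)-C(\mathbb T))s^{\#\mathbb T}]}{2b_n^2}=\int\chi_n\,d\nu_n+O\Big(\frac{\sup\chi_n}{b_n}\Big).$$

We have $f'(1-v)=1-\Psi'(v)$, and $\Psi'(v)\sim\alpha\Psi(v)/v$ at 0 by the monotone density theorem. Lemma 2.5 then gives
$$b_n\big(1-q_n(xb_n)\big)\longrightarrow\alpha u(x)^{\alpha-1},$$
locally uniformly on $(0,\infty)$. Moreover $q_n\le q_n(\infty)$, and $b_n(1-q_n(\infty))\to\alpha>1$ by Fact 2.3 (i). So, for large $n$, the product in $\chi_n$ is at most $e^{-t}$, and $\chi_n\le1$.

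For $x>0$, let $Y_t:=|\sqrt x+B_t|^2$. This process almost surely never vanishes. For $\varphi\ge0$, define
$$\mathcal G\varphi(x):=E\Big[\int_0^\infty\exp\Big(-\alpha\int_0^tu(Y_r)^{\alpha-1}dr\Big)\varphi(Y_t)\,dt\Big].$$
By dominated convergence, $\chi_n(x_n)\to\mathcal G1(x)$ whenever $x_n\to x>0$. Since the limit of $\nu_n$ has no atom at 0, we obtain
$$\frac{\mathbb E[(C^+(\mathbb T)-C(\mathbb T))s^{\#\mathbb T}]}{2b_n^2}\longrightarrow\int_0^\infty w'\,\mathcal G1\,dx.\tag{21}$$

**The cover time**

Let $\mathcal Lg:=(xg')'-\alpha u^{\alpha-1}g$. We shall use the following Feynman–Kac formula:
$$\text{if }g\in C^2((0,\infty))\text{ is bounded and }\mathcal Lg=-\varphi\le0,\text{ then }g=\mathcal G\varphi.\tag{22}$$
To prove it, apply Itô's formula up to the exit times of $Y$ from compact subsets of $(0,\infty)$, which tend to infinity. The boundary term vanishes in the limit because $g$ is bounded and $u\ge1$. The integral term converges monotonically.

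Set $\omega:=-u'$. It is positive and non-increasing, and differentiating (2) gives $\mathcal L\omega=0$. We claim that $\mathcal G$ has the symmetric kernel
$$\mathcal G(x,y)=\omega(x)\,\omega(y)\int_0^{x\wedge y}\frac{dz}{z\,\omega(z)^2}.\tag{23}$$
Near 0, we have $z\omega(z)\ge u(z)-u(2z)\ge cz^{-\beta}$. Hence the integral in (23) is finite, and
$$\omega(x)\int_0^x\frac{dz}{z\,\omega(z)^2}\le\int_0^x\frac{dz}{z\,\omega(z)}$$
is bounded near 0.

Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$, and define $g(x):=\int\mathcal G(x,y)\varphi(y)\,dy$ with the kernel (23). This function is bounded near 0, and it is a multiple of $\omega$ near infinity, so it is bounded. It satisfies
$$\mathcal Lg=\omega^{-1}\big(x\omega^2(g/\omega)'\big)'=-\varphi.$$
So (22) proves the claim.

Now, by (16),
$$\mathcal L\Big(\frac1\alpha-w\Big)=-\big(w'+u^{\alpha-1}-1\big)\le0.$$
Using (22) and the symmetry of the kernel, we get
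$$\int_0^\infty\Big(\frac1\alpha-w\Big)dx=\int_0^\infty w'\,\mathcal G1\,dx+\int_0^\infty(u^{\alpha-1}-1)\,\mathcal G1\,dx.$$
By (18) and (21), the last integral is the limit of $\mathbb E[C(\mathbb T)s^{\#\mathbb T}]/(2b_n^2)$. By (23) and Tonelli's theorem, it equals
$$\int_0^\infty\frac{1}{z\,\omega(z)^2}\Big(\int_z^\infty\omega\Big)\Big(\int_z^\infty\omega\,(u^{\alpha-1}-1)\Big)dz=\frac1\alpha\int_0^\infty\frac{(u-1)\big(u^\alpha-1-\alpha(u-1)\big)}{z\,(u')^2}\,dz.$$
Inserting this value in (17) completes the proof. ∎

*Proof of Theorem 1.1.* Here $\alpha=2$, $\beta=1$, $\kappa=2$ and $\gamma=1/2$, so that
$$2nb_n\,\frac{\Gamma(\gamma)}{\Gamma(2\gamma)}=\frac{2\sqrt{2\pi}}{\sigma}\,n^{3/2}.$$
Since $u^2-1-2(u-1)=(u-1)^2$, the statement on $\mathbb E[C_n]$ follows from Theorems 1.2 and 1.3.

For $\mathbb E[C_n^+]$, we must show that $\int_0^\infty(1-u-xu')\,dx=2$. The integrand is the derivative of $x(1-u(x))$, a function which tends to $-2$ at 0. The integral is finite, so $x(u(x)-1)$ has a limit $l\ge0$ at infinity, and the integral equals $2-l$.

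Suppose that $l>0$. Then (2) gives $u''\sim2l/x^2$ at infinity, hence $-u'\sim2l/x$. This contradicts the boundedness of $u$ at infinity. So $l=0$. ∎

## 3 Proof of Proposition 1.4

Recall that $\mathbf t_n$ is a deterministic tree with $n$ vertices and that (H1) and (H2) hold. From Section 2, we use only (3), (4), (7) and Lemmas 2.1 and 2.2. We also need the following invariance principle.

**Fact 3.1** (S. Athreya, W. Löhr and A. Winter [5]; D. Croydon [11]). *Under (H1), the spaces $b_n^{-1}\mathbf t_n$ and $\mathcal T$ can be embedded isometrically in a common metric space in such a way that they converge for the Hausdorff distance, their roots converge, and $(X_{\lfloor2nb_nt\rfloor})_{t\ge0}$ under $P^{\mathbf t_n}$ converges in law, locally uniformly, to the continuous process $\mathcal X$.*

These references treat continuous-time walks. The walk which jumps at total rate 1 has the degree measure as its speed measure. Once normalized, this measure has the same limit as the uniform one. The discrete-time statement then follows from the law of large numbers.

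The main step is to show that a trimmed tree is covered almost at the same time as the whole tree.

**Lemma 3.2.** *For every $\delta>0$,*
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}P^{\mathbf t_n}\Big(C(\mathbf t_n)-C\big(\mathbf t_n^{\lceil\varepsilon b_n\rceil}\big)>\delta nb_n\Big)=0.$$

*Proof.* Write $\mathbf t$ for $\mathbf t_n$, and $N_k$, $D_K$, $D$ for the quantities attached to it.

By (H1), $H(\mathbf t)\le Mb_n$ for some constant $M$. Each vertex with $h=k$ has a descendant $k$ generations below it, and these descendants are at mutual distances at least $2k$. Since $\mathcal T$ is compact, $N_{\lceil\eta b_n\rceil}$ is therefore bounded in $n$ for every $\eta>0$. Together with (H2), this gives
$$D(\mathbf t_n)=O(b_n^{1/2}).\tag{24}$$

Take $0<\varepsilon<\eta'<\eta/3$, with $\eta$ smaller than the height of $\mathcal T$, and set
$$K:=\lceil\varepsilon b_n\rceil,\qquad k':=\lceil\eta'b_n\rceil,\qquad k:=\lceil\eta b_n\rceil.$$
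For large $n$, we have $K\le k'\le\lfloor k/2\rfloor$ and $k\le H(\mathbf t)$.

The set $\mathbf t\setminus\mathbf t^k$ is the disjoint union of the trees $\mathbf t_z$ with $z\notin\mathbf t^k$ and $z^*\in\mathbf t^k$. We call these trees *bushes*. A bush is *small* if $h(z)<k'$, and *large* otherwise. There are at most $N_{k'}$ large bushes.

**Small bushes**

Let $W$ be the maximum of $\tilde\Lambda_z^{\mathbf t}$ over the small bushes. By Lemma 2.1, $W$ is distributed as $\Lambda(\mathbf r)$, where $\mathbf r$ is obtained by joining all the small bushes to a single new root. We have $H(\mathbf r)\le k'$ and $N_j(\mathbf r)\le N_j$ for every $j$. Hence $E^{\mathbf t}[W]\le cD_{k'+1}^2$ by Lemma 2.2 (i).

Let $x\in\mathbf t^k$. Following a longest descending path from $x$, we find a descendant $v$ with $h(v)=\lfloor k/2\rfloor$, whose distance to $x$ lies in $[\eta b_n/2,Mb_n]$. This vertex belongs to $\mathbf t^K$, so it is visited by time $C(\mathbf t^K)$. Applying (7) to each such $v$, we get, for every $\zeta>0$,
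$$P^{\mathbf t}\Big(\min_{x\in\mathbf t^k}L_x\big(C(\mathbf t^K)\big)\le\zeta b_n\Big)\le N_{\lfloor k/2\rfloor}\,p(\eta,\zeta),\qquad p(\eta,\zeta):=P\Big(\min_{\eta/2\le t\le M}|B_t|^2\le\zeta\Big).$$
Since $B$ does not return to 0, $p(\eta,\zeta)\to0$ as $\zeta\to0$.

Suppose that this minimum of local times exceeds $\zeta b_n$ and that $W\le\zeta b_n$. Then $L_{z^*}(C(\mathbf t_z))<L_{z^*}(C(\mathbf t^K))$ for every small bush. So all the small bushes are covered before time $C(\mathbf t^K)$, and
$$C(\mathbf t)-C(\mathbf t^K)\le\sum_{\mathbf t_z\text{ large}}\big(C(\mathbf t_z)-C(\mathbf t_z\cap\mathbf t^K)\big).\tag{25}$$

**Large bushes**

Fix a large bush $\mathbf t_z$, and note that $\mathbf t_z\cap\mathbf t^K=(\mathbf t_z)^K$. Let $\tau$ be the first visit to $z$ from time $C((\mathbf t_z)^K)$ on, and let $\tau'$ be the first visit to $z$ from time $C(\mathbf t_z)$ on. Since $h(z)<k$, (4) gives
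$$E^{\mathbf t}\big[\tau-C((\mathbf t_z)^K)\big]\le2k\,\#\mathbf t_z.$$
By (3), Lemma 2.1, and Lemma 2.2 (ii) applied to $\mathbf t_z$,
$$E^{\mathbf t}[\tau'-\tau]=2(n-1)\,E^{\mathbf t_z}\big[\Lambda(\mathbf t_z)-\Lambda((\mathbf t_z)^K)\big]\le cn\,D_K^{1/2}D^{3/2}.$$
As $C(\mathbf t_z)\le\tau'$ and the bushes are disjoint, the sum in (25) has mean at most $2kn+cnN_{k'}D_K^{1/2}D^{3/2}$.

By Markov's inequality, the probability in the statement of the lemma is thus at most
$$\frac{2k}{\delta b_n}+N_{\lfloor k/2\rfloor}\,p(\eta,\zeta)+\frac{cD_{k'+1}^2}{\zeta b_n}+\frac{cN_{k'}D_K^{1/2}D^{3/2}}{\delta b_n}.$$
We let successively $n\to\infty$, $\varepsilon\to0$, $\eta'\to0$, $\zeta\to0$ and $\eta\to0$. By (H2) and (24), the four terms vanish one after the other, from the last to the first. ∎

*Proof of Proposition 1.4.* Put $\lambda_n:=2nb_n$. By Fact 3.1 and Skorokhod's representation theorem, we may assume that the renormalized walks converge to $\mathcal X$ almost surely. By Lemma 2.2 (i) and (24), the means of $C^+(\mathbf t_n)/\lambda_n$ are bounded.

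**Convergence of $C(\mathbf t_n)/\lambda_n$**

If $C(\mathbf t_n)\le t\lambda_n$ for infinitely many $n$, then the compact set $\mathcal X([0,t])$ is dense in $\mathcal T$, hence equal to it. Therefore
$$\mathcal C\le\liminf_nC(\mathbf t_n)/\lambda_n.$$
By Fatou's lemma, $\mathcal C$ is almost surely finite. By continuity, $\mathcal X([0,\mathcal C])=\mathcal T$.

Fix $\varepsilon>0$ and let $K:=\lceil\varepsilon b_n\rceil$. Almost surely, for large $n$, every vertex of $\mathbf t_n$ is at distance less than $K$ from the set of vertices visited by time $\lambda_n\mathcal C$.

A vertex $x\ne e$ of $\mathbf t_n^K$ has a descendant at distance $K$ from it, and the walk cannot come closer than $K$ to this descendant without visiting $x$. Hence $C(\mathbf t_n^K)\le\lambda_n\mathcal C$ for large $n$. With Lemma 3.2, we conclude that $C(\mathbf t_n)/\lambda_n\to\mathcal C$ in probability.

**Convergence of $C^+(\mathbf t_n)/\lambda_n$**

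It is enough to argue along a subsequence on which the previous convergence is almost sure. Any finite limit point $t$ of $C^+(\mathbf t_n)/\lambda_n$ satisfies $t\ge\mathcal C$ and $\mathcal X_t=o$. So $\mathcal C^+\le\liminf_nC^+(\mathbf t_n)/\lambda_n$, and $\mathcal C^+$ is almost surely finite.

Conversely, let $\tau_n$ be the first time from $C(\mathbf t_n)$ on at which the walk is within distance $\varepsilon b_n$ of the root. The process $\mathcal X$ stays within distance $\varepsilon/2$ of $o$ on a right neighbourhood of $\mathcal C^+$, so $\limsup_n\tau_n/\lambda_n\le\mathcal C^+$. By (4),
$$E^{\mathbf t_n}\big[C^+(\mathbf t_n)-\tau_n\big]\le\varepsilon\lambda_n.$$
Letting $\varepsilon\to0$, we find that $C^+(\mathbf t_n)/\lambda_n\to\mathcal C^+$ in probability. Both convergences hold on the same probability space, so the pair converges in law. ∎
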